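\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\QQ}{\overline{\mathbb Q}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\ua}{\overline{\alpha}}
\newcommand{\la}{\underline{\alpha}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Arithmetic degrees of birational maps]{Arithmetic degrees of birational maps without the genericity assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

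\begin{abstract}
Let $f$ be a birational self-map of a projective variety over $\QQ$, with dynamical degrees $d_i$. Suppose $d_1=d_2>d_3$. We prove that the arithmetic degree of every Zariski dense orbit exists, and that the dynamical Mordell--Lang conjecture holds for the orbit as soon as this degree exceeds $1$. In dimension three, we prove that the arithmetic degree exists at every point if $d_2\le d_1$ or if $d_2/d_1$ is sufficiently close to $1$, and we prove the Kawaguchi--Silverman conjecture if $d_2=d_1^2$. The main tool is a theorem that produces an invariant fibration from a single hypersurface whose preimages have slowly growing degrees.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f\colon X\dashrightarrow X$ be a dominant rational self-map of a projective variety over $\QQ$, and let $h_H\ge1$ be a height attached to an ample divisor $H$. Write $X_f(\QQ)$ for the set of points whose forward orbit avoids the indeterminacy locus $I_f$. The growth of heights along the orbit of $x\in X_f(\QQ)$ is recorded by
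\[
\ua_f(x)=\limsup_{n\to\infty}h_H(f^n(x))^{1/n},\qquad
\la_f(x)=\liminf_{n\to\infty}h_H(f^n(x))^{1/n}.
\]
When these agree, we say that the \emph{arithmetic degree} $\alpha_f(x)$ exists. Let $d_i=d_i(f)$ be the dynamical degrees of $f$. One always has $\ua_f(x)\le d_1$ \cite{Ma20,JSXZ}.

\begin{conjecture}[Kawaguchi--Silverman \cite{KS16b}]\label{conj}
The arithmetic degree exists at every $x\in X_f(\QQ)$. It equals $d_1$ if the orbit of $x$ is Zariski dense.
\end{conjecture}

Existence is known for morphisms of projective varieties \cite{KS16a}, and the whole conjecture is known for birational maps of surfaces \cite{Xie24}. The general results for rational maps in higher dimension assume that the orbit is \emph{generic}, that is, infinite and with finitely many points in each proper closed subset. For generic orbits, Matsuzawa and Wang \cite{MW} proved the conjecture when $d_1>d_2$, and Matsuzawa \cite{Mat} proved that $\alpha_f(x)$ always exists and is one of the ratios $d_i/d_{i-1}$. For morphisms of projective varieties, the latter statement was extended to dense orbits in \cite{SXY}.

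The assertion that dense orbits are generic is the dynamical Mordell--Lang conjecture. It is known for \'etale morphisms \cite{BGT10}, for endomorphisms of $\mathbb A^2$ \cite{Xie17}, and for split maps \cite{Zha}. These results do not cover birational maps in general, because an orbit may meet the indeterminacy locus or a contracted divisor modulo every prime. In this paper we deduce genericity from the growth of heights instead.

For a birational map $f$, let $\kappa(f)$ be the least number of prime divisors contracted by $f$ on a smooth projective birational model of $X$. We put $d_i=0$ for $i>\dim X$.

\begin{theorem}\label{thm:main}
Let $f$ be a birational self-map of a projective variety $X$ of dimension $N\ge2$ over $\QQ$. Assume
\begin{equation}\label{eq:hyp}
d_3<d_1\qquad\text{and}\qquad (d_2/d_1)^{1+5N\kappa(f)}<d_1 .
\end{equation}
Let $x\in X_f(\QQ)$ have Zariski dense orbit. If $\ua_f(x)>d_2/d_1$, then the orbit is generic and $\alpha_f(x)=d_1$.
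\end{theorem}

The case $d_2<d_1$ is the easy one. The theorem is aimed at the range $d_2\ge d_1$, where a non-periodic hypersurface can really carry points whose heights grow at the maximal rate. For $d_2=d_1$, the number $\kappa(f)$ plays no role and we get the following.

\begin{corollary}\label{cor:neutral}
Let $f$ be a birational self-map of a projective variety over $\QQ$ with $d_1=d_2>d_3$. For every point $x\in X_f(\QQ)$ with Zariski dense orbit, $\alpha_f(x)$ exists and equals $1$ or $d_1$. If $\alpha_f(x)>1$, the orbit visits each proper closed subset finitely many times.
\end{corollary}

In dimension three we can say more, including in cases where we do not know that dense orbits are generic.

\begin{theorem}\label{thm:three}
Let $f$ be a birational self-map of a normal projective threefold $X$ over $\QQ$.
\begin{enumerate}
\item If $d_2>d_1$, then $\la_f(x)\ge d_2/d_1$ for every $x\in X_f(\QQ)$ with Zariski dense orbit.
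\item The arithmetic degree exists at every $x\in X_f(\QQ)$, except possibly when
\begin{equation}\label{eq:window}
d_2/d_1<d_1\le (d_2/d_1)^{1+15\kappa(f)}.
\end{equation}
\end{enumerate}
In particular, the arithmetic degree exists at every point if $d_2\le d_1$, and Conjecture~\ref{conj} holds for $f$ if $d_2=d_1^2$.
\end{theorem}

\begin{example}
In dimension three, $d_2(f)=d_1(f^{-1})$. So all arithmetic degrees exist for at least one of $f$ and $f^{-1}$. They exist for $f$ whenever $f$ is birationally conjugate to its inverse, for instance when $f$ is a product of two birational involutions.

The equality $d_1=d_2$ also holds for the map of $\mathbb A^3$ attached to a recurrence
\[
y_{n+1}=p(n,y_n)+a(n)y_{n-1},\qquad p\in\QQ(t)[y],\quad \deg_y p\ge 2,\quad a\in\QQ(t)^\times .
\]
\end{example}

Corollary~\ref{cor:neutral} also removes the genericity assumption from the dynamical Lang--Siegel theorem \cite[Theorem 1.8]{Mat} for these maps. We use the notation of that paper.

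\begin{corollary}\label{cor:LS}
Let $X$ and $f$ be as in Corollary~\ref{cor:neutral} and defined over a number field $K$. Let $Y\subset X_f^{\rm back}$ be a $0$-dimensional closed subscheme. Let $x\in X_f(K)$ have Zariski dense orbit, and suppose $e(f;Y)<\alpha_f(x)$. Then for each place $v$ of $K$,
\[
\lim_{n\to\infty}\frac{\lambda_{Y,v}(f^n(x))}{h_H(f^n(x))}=0 .
\]
\end{corollary}

The geometric input for Theorem~\ref{thm:main} is the next result.

\begin{theorem}\label{thm:slow}
Let $f$ be a birational self-map of a smooth projective variety $X$ of dimension $N$ over $\QQ$, contracting exactly $\kappa$ prime divisors. Let $W_0,W_1,\dots$ be distinct prime divisors such that $f$ maps $W_{n+1}$ dominantly to $W_n$, and put $\nu=\limsup_n(\deg W_n)^{1/n}$. Then there are a dominant rational map $\pi\colon X\dashrightarrow B$ with $\dim B\ge1$ and a birational self-map $g$ of $B$ such that
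\[
\pi\circ f=g\circ\pi,\qquad d_1(g)\le\nu^{1+5N\kappa},
\]
and $W_n$ does not dominate $B$ for large $n$.
\end{theorem}

Thus a non-periodic hypersurface with subexponential degree growth is vertical for a factor with $d_1(g)=1$. No algebraic stability is assumed. The model for Theorem~\ref{thm:slow} is the theorem of Cantat \cite{Can} and Bell--Rogalski--Sierra \cite{BRS}, in which linear relations among infinitely many \emph{invariant} hypersurfaces yield an invariant function. Our hypersurfaces move, and each pull-back creates new exceptional components. We use Siegel's lemma to cancel these components for a long but finite time, which turns out to be enough.

On the arithmetic side, we rely on Xie's recursive inequality \cite{Xie24}, applied to heights as in \cite{Mat}. The idea of following the preimages of a curve that meets an orbit infinitely often appears in \cite{Xie17,YZ}. Comparisons of height growth rates were applied to the dynamical Mordell--Lang problem in \cite{XY}.

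\begin{remark}
We do not settle Conjecture~\ref{conj} for all birational maps of threefolds. Existence remains open in the range \eqref{eq:window}. Also, when $d_1\le d_2<d_1^2$, we do not exclude dense orbits of arithmetic degree $d_2/d_1$.
\end{remark}

\noindent\textbf{Convention.}
\begin{itemize}
\item Varieties are irreducible and defined over $\QQ$. We fix a very ample divisor $H$ on $X$, and measure degrees of subvarieties with it.
\item If $p,q$ are the two projections from the graph of $f^n$, we set $\deg_i(f^n)=(p^*H^{N-i}\cdot q^*H^i)$. Then $d_i=\lim_n\deg_i(f^n)^{1/n}$. These limits are birational invariants, may be computed with any nef and big divisor, and form a log-concave sequence \cite{Dang,Tru}.
\item The ratios $\mu_i=d_i/d_{i-1}$, $1\le i\le N$, are called the \emph{multipliers} of $f$. They satisfy $\mu_1\ge\dots\ge\mu_N$. Their product is $1$ if $f$ is birational.
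\item If $\pi\circ f=g\circ\pi$ with $\pi$ dominant, the multipliers of $g$ form a sub-multiset of those of $f$. This is a form of the product formula \cite{DN,Dang,Tru}; see \cite[Theorem 2.1]{GY}.
\item \emph{Siu's criterion} \cite[Theorem 2.2.15]{Laz} is the following. If $A,A'$ are nef on a projective variety of dimension $r$, $\tau\geq 0$, and $(A^r)>r\tau(A^{r-1}\cdot A')$, then $A-\tau A'$ is big.
\item A prime divisor of degree $D$ on $X$ is contained in a member of $|DH|$. To see this, use a finite linear projection $X\to\PP^N$.
\end{itemize}

\section{Height growth along dense orbits}\label{sec:height}

In this section we set up the height estimates. Let $f$ be a dominant rational self-map of a projective variety $X$ of dimension $N\ge2$.

We will need orbits of curves as well as orbits of points. So let $F$ be either $\QQ$ or the function field of a smooth projective curve over $\QQ$. In the second case a point $y\in X(F)$ is a morphism from the curve to $X$, and we put $h_D(y)=\deg y^*D$. In both cases, for a closed subset $Z\subset X$, the notation $y\in Z$ means that the image of $y$ is contained in $Z$.

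\begin{definition}
A \emph{dense orbit over $F$} is a sequence $x_n\in X(F)$, $n\geq 0$, such that $x_n\notin I_f$, $x_{n+1}=f(x_n)$, and the union of the images of the $x_n$ is Zariski dense. If $F$ is a function field, we also require every $x_n$ to be non-constant.
\end{definition}

Fix such an orbit and write $h_n=h_H(x_n)\ge1$. There is $C_0\ge1$ with
\begin{equation}\label{eq:upper}
h_{n+1}\le C_0h_n\qquad(n\ge0).
\end{equation}
The height attached to a big $\mathbb R$-divisor is bounded below outside a proper closed subset. The additive constants in such estimates are zero over a function field. Over $\QQ$ they are $o(h_n)$, because $h_n\to\infty$ by Northcott's theorem.

If $Z$ is a proper closed subset with $f(Z\setminus I_f)\subset Z$, then no $x_n$ lies in $Z$. In particular, the images of the $x_n$ are pairwise distinct.

\begin{lemma}\label{lem:density}
For every proper closed subset $Z\subset X$, the set $\{n: x_n\in Z\}$ has density zero.
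\end{lemma}

\begin{proof}
The map $f$ acts continuously on the Noetherian space of scheme points of $X$ whose orbit avoids $I_f$. By \cite[Theorem 1.4]{BGT15}, the set in question is a union of finitely many infinite arithmetic progressions and a set of Banach density zero. If a progression occurred, the orbit would lie in a finite union of closed subsets of dimension less than $N$.
\end{proof}

Let $t_k\to\infty$ be a sequence of integers. By Noetherianity and a diagonal argument, we may pass to a subsequence so that the following hold for every $j\in\Z$.
\begin{itemize}
\item There is a closed subvariety $V_j\subset X$ that contains $x_{t_k+j}$ for all large $k$, while each proper closed subset of $V_j$ contains $x_{t_k+j}$ for only finitely many $k$.
\item The limit $a_j=\lim_k h_{t_k+j}/h_{t_k}$ exists in $[0,\infty]$.
\end{itemize}

\begin{definition}
If all the $a_j$ are finite, we call $(V_j,a_j)_{j\in\Z}$ a \emph{limit} of the orbit.
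\end{definition}

A limit has the following properties. We have $a_0=1$ and $a_{j+1}\le C_0a_j$, so $a_j>0$ for $j\le0$. No $V_j$ is contained in $I_f$, and $f$ maps $V_j$ dominantly to $V_{j+1}$. Since the images of the $x_n$ are distinct, $\dim V_j\ge1$, and $\dim V_j\ge2$ if $F$ is a function field. If one $V_j$ equals $X$, then all do. Otherwise the $V_j$ are pairwise distinct, since a repetition would give an invariant proper closed subset containing some $x_n$.

Suppose $Y\to V_i$ is a birational morphism from a projective variety, $j\ge i$, and the induced map $Y\dashrightarrow V_j$ is a morphism. We then write $H_j$ for the pull-back of $H$ to $Y$ by this morphism.

\begin{lemma}\label{lem:big}
If a finite sum $\sum_jc_jH_j$ with real coefficients is big on $Y$, then $\sum_jc_ja_j\ge0$.
\end{lemma}

\begin{proof}
For large $k$, the point $x_{t_k+i}$ lifts to $Y$, and the lift avoids any given proper closed subset. So $\sum_jc_jh_{t_k+j}\ge-o(h_{t_k})$. Divide by $h_{t_k}$.
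\end{proof}

\begin{lemma}\label{lem:rec}
Let $1\le l<N$ and $\mu_{l+1}<\theta<\rho<\mu_l$. There are $m\ge1$ and a proper closed subset $Z_0\subset X$ with the following properties.
\begin{enumerate}
\item If $n$ is large, $x_n\notin Z_0$, and $h_{n+m}\ge\theta^mh_n$, then $h_{n+2m}\ge\rho^mh_{n+m}$.
\item In any limit, if $V_j\not\subset Z_0$ and $a_{j+m}\ge\theta^ma_j$, then $a_{j+2m}\ge\rho^ma_{j+m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\varepsilon$ with $\max\{\mu_{l+1}/\theta,\rho/\mu_l\}<\varepsilon<1$. By \cite[Theorem 3.6]{Xie24}, for all large $m$ the divisor
\[
(f^{2m})^*H+(\mu_l\mu_{l+1})^mH-(\varepsilon\mu_l)^m(f^m)^*H
\]
is big on a model of $X$ resolving $f^m$ and $f^{2m}$. Fix such an $m$ with $\mu_l^m(\varepsilon^m-(\mu_{l+1}/\theta)^m)\ge2\rho^m$. There is then a proper closed subset $Z_0$ such that
\[
h_{n+2m}\ge(\varepsilon\mu_l)^mh_{n+m}-(\mu_l\mu_{l+1})^mh_n-C\qquad\text{if }x_n\notin Z_0 .
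\]
Here $C=0$ over a function field. This gives (1). Dividing by $h_{t_k}$ gives the same inequality for the $a_j$ without the constant, and (2) follows.
\end{proof}

\begin{lemma}\label{lem:stretch}
In Lemma~\ref{lem:rec}, suppose also that $\theta<\limsup_nh_n^{1/n}$. Let $Z\supset Z_0$ be a proper closed subset. For every $k$ there is $s\ge k$ such that
\begin{enumerate}
\item $x_n\notin Z$ for $s\le n\le s+k$;
\item $h_{s+(i+1)m}\ge\rho^mh_{s+im}$ for every $i\ge0$ such that $x_n\notin Z$ for all $s\le n<s+im$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set of $i$ with $h_{(i+1)m}\ge\theta^mh_{im}$ has positive upper density. Otherwise \eqref{eq:upper} would give $\limsup h_n^{1/n}\le\theta$. So by Lemma~\ref{lem:density}, there are arbitrarily large $n$ such that $h_{n+m}\ge\theta^mh_n$ and $x_n,\dots,x_{n+m+k}\notin Z$. Put $s=n+m$ and apply Lemma~\ref{lem:rec}(1) repeatedly.
\end{proof}

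\section{Hypersurfaces of slow degree growth}

This section is devoted to Theorem~\ref{thm:slow}. For a divisor $D$ on the smooth variety $X$, we write $f^*D=p_*q^*D$, where $p,q$ are the projections from a resolution of the graph of $f$. For a non-zero rational function $\varphi$ we have $f^*\dv(\varphi)=\dv(\varphi\circ f)$. Let $|\varphi|$ be the degree of the polar divisor of $\varphi$. Then $\varphi$ is a quotient of two sections of $|\varphi|H$.

\begin{lemma}\label{lem:siegel}
In the setting of Theorem~\ref{thm:slow}, for every $n\ge1$ there is a non-constant rational function $\varphi$ whose divisor is supported on $\bigcup_jW_j$, and such that
\[
|\varphi\circ f^i|\le\nu^{5\kappa n+i}e^{o(n)}\qquad(0\le i\le n).
\]
The term $o(n)$ is uniform in $i$.
\end{lemma}

\begin{proof}
Let $E_1,\dots,E_\kappa$ be the contracted prime divisors. At the generic point of any other prime divisor, $f$ is a local isomorphism. Hence
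\begin{equation}\label{eq:pull}
f^*W_j=W_{j+1}+\sum_{k=1}^\kappa m_{j,k}E_k,\qquad m_{j,k}\in\Z_{\ge0}.
\end{equation}
Since $W_j$ lies in a member of $|(\deg W_j)H|$, we have $\deg f^*W_j\le\deg_1(f)\deg W_j$. So $\nu$ is finite, and $m_{j,k}\le\nu^je^{o(j)}$.

The operator $f^*$ acts on the abelian variety $\Pic^0(X)$ as an endomorphism, and it acts on the finitely generated group $\Pic(X)/\Pic^0(X)$. So there is a monic polynomial $\chi(T)=\sum_{s=0}^u\chi_sT^s\in\Z[T]$, independent of $n$, such that $\chi(f^*)=0$ on $\Pic(X)$.

Put $J=2\kappa(n+u)$. Consider the linear system
\begin{equation}\label{eq:system}
\sum_{j=0}^Jc_j\,m_{i+j,k}=0\qquad(0\le i<n+u,\ 1\le k\le\kappa).
\end{equation}
It has $J/2$ equations and $J+1$ unknowns. Its coefficients are at most $\nu^{(2\kappa+1)n}e^{o(n)}$. By Siegel's lemma \cite[Lemma 2.9.1]{BG}, it has a non-zero integer solution with
\[
|c_j|\le\nu^{3\kappa n}e^{o(n)}.
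\]
If $\kappa=0$, we simply take $c_0=1$.

Set $D_i=\sum_jc_jW_{i+j}$. By \eqref{eq:pull} and \eqref{eq:system}, we have $f^*D_i=D_{i+1}$ for $0\le i<n+u$. Therefore $\sum_s\chi_sD_s=\chi(f^*)D_0$ is the divisor of a rational function $\varphi$. This divisor is non-zero, because its coefficients along the distinct divisors $W_j$ are those of the non-zero polynomial $\chi(T)\sum_jc_jT^j$. For $0\le i\le n$ we get
\[
\dv(\varphi\circ f^i)=\sum_s\chi_sD_{s+i}.
\]
Only the $W_j$ with $j\le J+u+i$ occur on the right, and their degrees are at most $\nu^{2\kappa n+i}e^{o(n)}$. The bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
Take $n>N$ and $\varphi$ as in Lemma~\ref{lem:siegel}. Write $\varphi_i=\varphi\circ f^i$ for $i\ge0$. Let $b$ be the largest integer such that $\varphi_0,\dots,\varphi_{b-1}$ are algebraically independent, so that $1\le b\le N$. Let $L$ be the algebraic closure of $\QQ(\varphi_0,\dots,\varphi_{b-1})$ in $\QQ(X)$.

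Since $\varphi_b\in L$, we have $f^*L\subset L$. The field $f^*L$ is algebraically closed in $\QQ(X)$ and has transcendence degree $b$, so $f^*L=L$. Thus $L$ defines a dominant map $\pi\colon X\dashrightarrow B$ and a birational self-map $g$ of $B$ with $\pi\circ f=g\circ\pi$.

Choose $j$ with $\ord_{W_j}\varphi\ne0$. For all $i\geq 0$ we have $\varphi_i\in L$ and $\ord_{W_{j+i}}\varphi_i=\ord_{W_j}\varphi\ne0$. So $W_{j+i}$ does not dominate $B$.

It remains to bound $d_1(g)$. Choose $B$ smooth and projective so that $\varphi_0,\dots,\varphi_n$ are morphisms $B\to\PP^1$. Put $A_i=\varphi_i^*\mathcal O(1)$ and $k=n-N$, and set
\[
M=A_0+\dots+A_{b-1},\qquad M'=A_k+\dots+A_{k+b-1}.
\]
Then $M$ is nef with $(M^b)\ge1$, and $M'=(g^k)^*M$ on a model resolving $g^k$. By Siu's criterion, $cM-M'$ is big for every $c>b\,(M'\cdot M^{b-1})$. Pulling back repeatedly, we find that $c^tM-(g^{tk})^*M$ is big on a suitable model for each $t\ge1$. Intersecting with $M^{b-1}$ and letting $t\to\infty$ gives
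\[
d_1(g)^k\le b\,(M'\cdot M^{b-1}).
\]

Now work on a model of $X$ that dominates $X$ and on which $\pi$ is a morphism. There $|\varphi_i|H-\pi^*A_i$ is linearly equivalent to an effective divisor, and a general fibre of $\pi$ has $H$-degree at least $1$. As $H$ and the $\pi^*A_i$ are nef, Lemma~\ref{lem:siegel} yields
\[
(M'\cdot M^{b-1})\le(\pi^*M'\cdot\pi^*M^{b-1}\cdot H^{N-b})\le\nu^{5\kappa nb+n}e^{o(n)}.
\]
Hence $d_1(g)\le\nu^{1+5N\kappa}e^{o(1)}$ as $n\to\infty$. The map $g$ depends on $n$, but $d_1(g)$ always belongs to the finite set $\{\mu_1,\dots,\mu_N\}$. So $d_1(g)\le\nu^{1+5N\kappa}$ once $n$ is large.
\end{proof}

\section{Genericity of dense orbits}

In this section we prove Theorem~\ref{thm:main} and its two corollaries. We first show that a failure of genericity produces hypersurfaces of slow growth.

\begin{proposition}\label{prop:chain}
Let $f$ be a birational self-map of a projective variety $X$ of dimension $N\geq 2$, with $d_3<d_1$ and $\mu_2<\mu_1$. Let $x\in X_f(\QQ)$ have a Zariski dense orbit that is not generic, and suppose $\ua_f(x)>\mu_2$. Then the orbit has a limit in which the $V_{-n}$, $n\ge0$, have codimension one and
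\[
\limsup_{n\to\infty}(\deg V_{-n})^{1/n}\le\mu_2 .
\]
\end{proposition}

\begin{proof}
Choose $\theta$ and $\rho$ with
\[
\mu_2<\theta<\ua_f(x),\qquad\max\{\theta,d_3\}<\rho<d_1 .
\]
Take $m$ and $Z_0$ from Lemma~\ref{lem:rec} with $l=1$. Let $Z\supset Z_0$ be a proper closed subset that contains infinitely many $x_n=f^n(x)$, and such that $f$ restricts to an open immersion on $X\setminus Z$.

\smallskip
\emph{Step 1: construction of the limit.}
For each $k$, let $s_k$ be given by Lemma~\ref{lem:stretch}. Let $t'_k>s_k+k$ be the first time after $s_k$ at which the orbit lies in $Z$. Let $t_k$ be the largest integer $\le t_k'$ congruent to $s_k$ modulo $m$. After passing to a subsequence, $t'_k-t_k$ is constant. By Lemma~\ref{lem:stretch}(2),
\[
h_{t_k-im}\le\rho^{-im}h_{t_k}\qquad(0\le im\le t_k-s_k).
\]
In view of \eqref{eq:upper}, a subsequence of $(t_k)$ defines a limit with
\begin{equation}\label{eq:decay}
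a_{-n}\le C\rho^{-n}\qquad(n\ge0).
\end{equation}
One of the $V_j$ lies in $Z$, so all of them are proper subvarieties. By the choice of $t'_k$, we have $V_{-n}\not\subset Z$ for $n\ge1$. Hence $f^n$ is a local isomorphism at the generic point of $V_{-n}$. In particular, all the $V_{-n}$ have the same dimension $r\ge1$. Put $c=N-r\ge1$.

\smallskip
\emph{Step 2: a degree bound.}
Choose $w\ge1$ and $D_1,\dots,D_c\in|wH|$ such that $V_0$ is an irreducible component of $D_1\cap\dots\cap D_c$. Let $\Gamma$ be the graph of $f^n$, with projections $p,q$, and let $Y\subset\Gamma$ be the graph of $f^n|_{V_{-n}}$. By Step 1, $Y$ is an irreducible component of $\bigcap_iq^{-1}(D_i)$, of codimension $c$.

Starting from $Y_0=\Gamma$, let $Y_i$ be a component of $Y_{i-1}\cap q^{-1}(D_i)$ containing $Y$. Then $Y_c=Y$, so the dimension drops by exactly one at each step. Since $p^*H$ and $q^*H$ are nef, we obtain
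\[
(p^*H^{r-1}\cdot q^*H\cdot Y)\le w^c\deg_{c+1}(f^n).
\]
On $Y$ we have $p^*H=H_{-n}$ and $q^*H=H_0$. By Lemma~\ref{lem:big}, the divisor $H_{-n}-\tau H_0$ is not big for $\tau>a_{-n}$. Siu's criterion therefore gives
\begin{equation}\label{eq:degree}
1\le\deg V_{-n}\le r\,w^c\,a_{-n}\deg_{c+1}(f^n).
\end{equation}

Suppose $c\ge2$. Since $\mu_2\mu_3=d_3/d_1<1$, we have $\mu_i<1$ for $i\ge3$. So $d_{c+1}\le d_3<\rho$, and \eqref{eq:degree} contradicts \eqref{eq:decay}. Hence $c=1$.

\smallskip
\emph{Step 3: the exact rate.}
Let $\rho<\rho'<d_1$. Take $m'$ and $Z'_0$ from Lemma~\ref{lem:rec} for the pair $\theta,\rho'$. The $V_{-n}$ are distinct hypersurfaces, so there is $n_0$ such that $V_{-n}\not\subset Z_0'$ for $n\ge n_0$.

Since $a_{-n}>0$ and $\theta<\rho$, it follows from \eqref{eq:decay} that $a_{-n+m'}\ge\theta^{m'}a_{-n}$ for infinitely many $n\equiv n_0\pmod{m'}$. By Lemma~\ref{lem:rec}(2), we then have $a_{-n+m'}\ge\rho'^{\,m'}a_{-n}$ for all $n\ge n_0$ in this residue class. Thus $a_{-n}=O(\rho'^{\,-n})$. Now \eqref{eq:degree} gives $\limsup(\deg V_{-n})^{1/n}\le d_2/\rho'$. Let $\rho'\to d_1$.
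\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assumption \eqref{eq:hyp} implies $\mu_2<\mu_1$. Suppose the orbit is not generic, and take the hypersurfaces $V_{-n}$ from Proposition~\ref{prop:chain}. Their degrees are at least $1$, so $\mu_2\ge1$.

Let $\psi\colon X'\dashrightarrow X$ be a smooth projective birational model on which $f$ contracts $\kappa(f)$ prime divisors. For large $n$, the strict transform of $V_{-n}$ on $X'$ is defined. It lies in the pull-back by $\psi$ of a member of $|(\deg V_{-n})H|$, so its degree is $O(\deg V_{-n})$. Theorem~\ref{thm:slow} applies with $\nu\le\mu_2$. We get $\pi\colon X\dashrightarrow B$ and a birational map $g$ with $d_1(g)<d_1$, such that $V_{-n}$ does not dominate $B$ for large $n$.

The multipliers of $g$ form a sub-multiset of $\{\mu_2,\dots,\mu_N\}$, and their product is $1$. A product of two or more elements of this multiset is at most $\mu_2\mu_3<1$. Hence $B$ is a curve. We take it smooth and projective, so that $g$ is an automorphism.

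Let $U\subset X$ be the domain of $\pi$. If $y\notin I_f$ and $f(y)\in U$, then $\pi=g^{-1}\circ\pi\circ f$ is regular at $y$. The orbit is dense, so $x_n\in U$ for infinitely many $n$, and hence for all $n$. Thus $\pi(x_n)=g^n(\pi(x))$. These points are pairwise distinct, since otherwise the orbit would lie in finitely many fibres of $\pi$. But each $V_{-n}$ contains infinitely many points of the orbit. So each $V_{-n}$ dominates $B$, which is a contradiction.

The orbit is therefore generic. By \cite[Theorem 2.2]{Mat}, $\alpha_f(x)$ exists and is a multiplier of $f$. It exceeds $\mu_2$, so it equals $\mu_1=d_1$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:neutral} and \ref{cor:LS}]
If $\ua_f(x)=1$, then $\alpha_f(x)=1$. Otherwise $d_1>1$, so \eqref{eq:hyp} holds and Theorem~\ref{thm:main} applies. This proves Corollary~\ref{cor:neutral}.

In Corollary~\ref{cor:LS} we have $\alpha_f(x)>e(f;Y)\ge1$, so the orbit is generic. For generic orbits the statement is \cite[Theorem 1.8]{Mat}.
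\end{proof}

\section{Birational maps of threefolds}

In this section we prove Theorem~\ref{thm:three}. Here we do not show that the orbit eventually avoids the set $Z_0$ of Lemma~\ref{lem:rec}. We show that once the heights grow quickly, they recover from each visit to $Z_0$ in bounded time. A contracted surface may send orbit points into a curve, so we need the statement for orbits of curves too.

\begin{theorem}\label{thm:lower}
Let $f$ be a birational self-map of a projective threefold with $d_2>d_1$. Let $F$ be as in Section~\ref{sec:height}. Then every dense orbit over $F$ satisfies $\liminf_nh_n^{1/n}\ge\mu_2$.
\end{theorem}

We have $\mu_2>1$ and $\mu_3=1/d_2<1/d_1<1$. Fix real numbers with
\[
\mu_3<\theta<1/d_1,\qquad 1<\rho<\sigma<\mu_2 .
\]
Take $m$ and $Z_0$ from Lemma~\ref{lem:rec} for $l=2$ and the pair $\theta,\sigma$.

\begin{lemma}\label{lem:recover}
If $F=\QQ$, assume that Theorem~\ref{thm:lower} holds over function fields. Let $(V_j,a_j)$ be a limit with $a_{-j}\le\rho^{-j}$ for all $j\ge0$. Then $a_j>\rho^j$ for some $j\ge1$.
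\end{lemma}

\begin{proof}
Consider the following condition on an integer $j$:
\begin{equation}\label{eq:start}
a_{j+m}\ge\theta^ma_j>0,\qquad\text{and } V_i\not\subset Z_0\text{ for all }i\ge j .
\end{equation}
If it holds, then Lemma~\ref{lem:rec}(2) gives $a_{j+(i+1)m}\ge\sigma^{im}a_{j+m}$ for all $i\ge0$, and the lemma follows. We distinguish three cases.

\smallskip
\emph{Case 1: $V_0=X$.} Since $0<a_{-m}\le1$ and $\theta<1$, condition \eqref{eq:start} holds for $j=-m$.

\smallskip
\emph{Case 2: $V_j$ is a surface for all $j\ge0$.} These surfaces are distinct, so only finitely many lie in $Z_0$. Choose $w$ such that $V_0$ lies in a member of $|wH|$. On the graph of $f^j|_{V_0}$ we have
\[
(H_j^2)\ge1,\qquad (H_j\cdot H_0)\le w\deg_1(f^j).
\]
By Siu's criterion and Lemma~\ref{lem:big},
\[
a_j\ge\frac1{2w\deg_1(f^j)}=d_1^{-j}e^{-o(j)}.
\]
Since $\theta<1/d_1$, the inequality $a_{j+m}<\theta^ma_j$ cannot hold for all large $j$. So \eqref{eq:start} holds for some $j$.

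\smallskip
\emph{Case 3: $V_i$ is a curve for some $i\ge0$.} This happens only if $F=\QQ$. Take the least such $i$. We first show that $a_i>0$. This is clear if $i=0$.

If $i>0$, the $V_{-n}$ with $n\ge0$ are distinct surfaces. So there is $s\ge0$ such that the map $V_{-n}\dashrightarrow V_{-s}$ is birational for all $n>s$. Work on a smooth model of $V_{-n}$ on which $H_{-n}$, $H_{-s}$ and $H_i$ are defined. The divisor $H_i$ is pulled back from a curve, and $(H_{-n}\cdot H_i)\ge1$. The positive number $\beta=(H_{-s}\cdot H_i)$ can be computed on a model of $V_{-s}$, so it does not depend on $n$. For fixed $n$ and $t\to\infty$,
\[
((H_{-n}+tH_i)^2)\ge2t,\qquad((H_{-n}+tH_i)\cdot H_{-s})=t\beta+O(1).
\]
By Siu's criterion, $H_{-n}+tH_i-H_{-s}/(2\beta)$ is big for large $t$. If $a_i=0$, Lemma~\ref{lem:big} would give $a_{-n}\ge a_{-s}/(2\beta)>0$ for all $n>s$. This contradicts $a_{-n}\le\rho^{-n}$. So $a_i>0$.

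Now regard the generic point of $V_i$ as a point of $X$ over $\QQ(V_i)$. Its orbit is well defined, and the images of the points of this orbit are the curves $V_{i+j}$, $j\geq 0$. Their union contains a tail of the original orbit, so this is a dense orbit over $\QQ(V_i)$. Its heights are the degrees $b_j$ of the divisors $H_{i+j}$ on the normalization of $V_i$. By the function field case, $\liminf b_j^{1/j}\ge\mu_2>\rho$. The divisor $H_{i+j}-\tau H_i$ is big for $\tau<b_j/b_0$, so $a_{i+j}\ge a_ib_j/b_0$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We run the following argument first over function fields and then over $\QQ$, so that Lemma~\ref{lem:recover} is available both times.

Call an integer $n\ge M$ an \emph{$M$-record} if $h_{n-j}\le\rho^{-j}h_n$ for $0\le j\le M$. Such integers exist for every $M$. Indeed, choose $k$ with $(\sigma/\rho)^{km}>C_0^M$. Since $\theta<1$, Lemma~\ref{lem:stretch} gives $s$ with $h_{s+km}\ge\sigma^{km}h_s$. Let $n$ maximize $h_n/\rho^n$ on $[s,s+km]$. By \eqref{eq:upper} we have $n>s+M$, so $n$ is an $M$-record.

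We claim that there is $M$ with the following property: for every $M$-record $n$, there is $1\le j\le M$ with $h_{n+j}\ge\rho^jh_n$. If not, choose a counterexample $t_M$ for each $M$. A subsequence of $(t_M)$ defines a limit with $a_j\le\rho^j$ for all $j\in\Z$. This contradicts Lemma~\ref{lem:recover}.

Fix such an $M$. Let $n$ be an $M$-record, and let $j\geq 1$ be minimal with $h_{n+j}\ge\rho^jh_n$. Then $n+j$ maximizes $h_t/\rho^t$ for $n-M\le t\le n+j$, so it is again an $M$-record. We obtain a sequence $n_0<n_1<\cdots$ with gaps at most $M$ and with $h_{n_i}\ge\rho^{n_i-n_0}$. By \eqref{eq:upper}, $\liminf h_n^{1/n}\ge\rho$. Since $\rho<\mu_2$ was arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Part (1) is Theorem~\ref{thm:lower} for $F=\QQ$. For (2), assume that \eqref{eq:window} fails. We may assume that $d_1>1$ and that the orbit of $x$ is infinite.

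Suppose first that the orbit is dense. If $\ua_f(x)\le\mu_2$, then $\mu_2\ge1$ and $\alpha_f(x)=\mu_2$. This is trivial if $\mu_2=1$, and it follows from (1) if $\mu_2>1$. In particular $\alpha_f(x)=d_1$ when $d_2=d_1^2$. If $\ua_f(x)>\mu_2$, then $\mu_2<d_1$. As \eqref{eq:window} fails and $d_3=1$, condition \eqref{eq:hyp} holds, and Theorem~\ref{thm:main} gives $\alpha_f(x)=d_1$.

Suppose now that the orbit is not dense. After we discard finitely many of its points, $f$ permutes the irreducible components of its closure cyclically, mapping each one dominantly to the next. So there are a subvariety $S$ and integers $r\ge1$, $s\ge0$ such that the points $f^{s+rn}(x)$ form a dense orbit of $g=f^r|_S$. By \eqref{eq:upper}, it suffices to show that the arithmetic degree of this orbit exists.

If $S$ is a curve, the orbit is generic and \cite[Theorem 2.2]{Mat} applies. If $S$ is a surface, then $g$ is birational, because a birational self-map of a normal variety is a local isomorphism at the generic point of each divisor that it does not contract. If $d_1(g)=1$, the arithmetic degree is $1$. If $d_1(g)>1=d_2(g)$, we apply Theorem~\ref{thm:main} with $N=2$.
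\end{proof}

\end{document}
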